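\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\ff}{{\mathfrak f}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Lower eigenvalue bounds for differential forms]
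{Lower eigenvalue bounds for differential forms without a volume bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lichnerowicz eigenvalue estimate, up to a dimensional constant,
to forms of every degree on closed manifolds with nonnegative curvature
operator. There is no assumption on the volume or the cohomology.
If the Ricci curvature is at least one and the curvature operator is almost
nonnegative, we show that the Hodge spectrum has a uniform gap. The
eigenvalues below the gap are counted by the Betti numbers of a finite quotient
of a compact symmetric space. This gives the sharp bound $2^{n/2}$ for the total
real Betti number, and rational ellipticity in dimensions up to seven.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

All manifolds in this paper are closed and connected, of dimension $n\ge 2$.
We write $\triangle=dd^*+d^*d$, and we list its positive eigenvalues on
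$p$-forms, with multiplicity, as $\lambda_{1,p}\le\lambda_{2,p}\le\dots$.
The basic lower bound for functions dates from 1958.

\begin{theorem}[Lichnerowicz \cite{Lic}] \label{thmLic}
If $\Ric\ge K>0$ then $\lambda_{1,0}\ge \frac{n}{n-1}K$.
\end{theorem}

Gallot and Meyer \cite{GM} proved an analog for forms when the curvature operator
$\Rm$ has a \emph{positive} lower bound. Their hypothesis was weakened in
\cite{PW}; see \cite{CKW} for the sharp constants. These arguments rest on the
pointwise positivity of the Weitzenb\"ock term. They force the cohomology to
vanish in the degree considered, so they say nothing about $2$-forms on
$S^2\times S^2$ or $\C P^m$.

Without such positivity there are two kinds of results. With a lower volume
bound, the positive spectrum is controlled by compactness. This is due to
Colbois and Courtois \cite{CC} for bounded curvature. For a lower sectional
curvature bound it follows from recent work of Lebedeva \cite{Leb}; see also
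\cite{GT}. Without a volume bound, Lott \cite{Lott} gave \emph{upper} bounds on
$\lambda_{k,p}$. He pointed out that if $\Rm$ is bounded below then heat trace
estimates \cite{Ber} give lower bounds of order $k^{2/n}$, but that these may be
vacuous for the first several values of $k$. Our first result covers those
values.

\begin{theorem} \label{thmA}
For each $n$ there is a constant $c(n)>0$ such that if $M^n$ has $\Rm\ge 0$ and
$\Ric\ge K>0$ then
\begin{equation}
\lambda_{k,p}\ge c(n)\,K\,k^{\frac2n}
\end{equation}
for all $k\ge1$ and all $p\in[0,n]$.
\end{theorem}

\begin{corollary} \label{corP}
Under the same hypotheses, every exact form $\beta$ has a primitive $\alpha$ with
$\|\alpha\|_{L^q}\le C(n)K^{-1/2}\|\beta\|_{L^q}$ for all $q\in[1,\infty]$.
\end{corollary}

Theorem \ref{thmA} comes from a gap theorem in which the curvature operator may
be negative, and the Ricci curvature enters only through an average. Let
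$\rho(x)$ be the smallest eigenvalue of $\Ric$ at $x$, and put
$\rho_+=\max(\rho,0)$. Given $D\ge\diam(M)$, put
\begin{equation} \label{defs}
s=\frac1{\vol(M)}\int_M\min(D^2\rho_+,1)\,\dvol\ \in[0,1].
\end{equation}

\begin{theorem} \label{thmB}
For each $n$ there is a constant $C_n<\infty$ with the following property.
Suppose that $\diam(M^n)\le D$, that $\Rm\ge-\epsilon D^{-2}$ with $\epsilon\ge0$,
and that $s>0$. Then in every degree, $D^2\triangle$ has no eigenvalue in the
interval
\begin{equation} \label{gap}
\left(C_n\frac{\epsilon^2}{s},\ \frac{s}{C_n}\right).
\end{equation}
\end{theorem}

Note that the left endpoint is quadratic in $\epsilon$. We can also count the
eigenvalues to the left of the gap. Betti numbers are taken with real
coefficients.

\begin{theorem} \label{thmC}
There is an $\epsilon_n>0$ such that if $\epsilon\le\epsilon_n s$ in Theorem
\ref{thmB} then the following holds. There are a simply connected compact
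symmetric space $N^n$, and a finite group $\Gamma$ of isometries of $N$ with a
common fixed point, such that for each $p$ the number of eigenvalues of
$D^2\triangle$ on $p$-forms in $[0,s/C_n)$ is $b_p(N/\Gamma)$. In particular,
$b_p(M)\le b_p(N/\Gamma)$ and $\chi(M)=\chi(N/\Gamma)$.
\end{theorem}

The Bott--Grove conjecture says that a simply connected manifold of almost
nonnegative sectional curvature is rationally elliptic, i.e.\ its rational
homotopy groups have finite total dimension. For almost nonnegative curvature
operator and a lower volume bound, this follows from the work of Bamler,
Cabezas-Rivas and Wilking \cite{BCW}. Collapsing allows more examples
\cite{HST}. There the Bochner method bounds the total Betti number by $2^n$
\cite{Ber}. We obtain the following, again with no volume bound.

\begin{corollary} \label{corT}
There is an $\epsilon'_n>0$ such that if $M^n$ has $\Ric\ge1$ and
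$\Rm\ge-\epsilon'_n$ then
\begin{enumerate}
\item $\sum_p b_p(M)\le 2^{n/2}$.
\item If $M$ is simply connected, and either $n\le7$ or equality holds in (1),
then $M$ is rationally elliptic.
\end{enumerate}
\end{corollary}

Products of two-spheres give equality in (1).

\begin{remark}
The Ricci bound in Theorem \ref{thmA} cannot be traded for a diameter bound.
Multiply the lengths of the Hopf circles of the unit $S^3$ by $t\in(0,1]$. The
curvature operator has eigenvalues $t^2,t^2,4-3t^2$, and $\rho=2t^2$. The unit
vertical $1$-form $\eta$ satisfies $*d\eta=\pm2t\eta$, so $\lambda_{1,1}\le4t^2$.
This also shows that the right endpoint of (\ref{gap}) has the optimal
dependence on $s$.
\end{remark}

\begin{remark}
Nor can $\Rm\ge0$ be weakened to nonnegative sectional curvature.
Scale the fibers of $S^7\to S^4$ by $t\in(0,1]$. The sectional curvature stays
positive and $\Ric\ge5$ \cite[Chapter 9]{Bes}. The pullback $\beta$ of the volume
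form of $S^4$ is exact, with $|\beta|=1$ and $|d^*\beta|=O(t)$. Hence
$\lambda_{1,4}=O(t^2)$. See \cite{Lott2} for this mechanism.
\end{remark}

\begin{remark}
Our constants come from a contradiction argument and are not explicit. We also
fall short of the Bott--Grove conjecture, even under the hypotheses of Corollary
\ref{corT}, because we do not show that $\Gamma$ can be taken to be trivial.
The first case that we cannot exclude is $N=(S^2)^4$, with $\Gamma$ generated by
a simultaneous reflection of the four factors.
\end{remark}

The proofs do not use a limit metric space. Eigenforms with small eigenvalue are
almost parallel, and we show that they reduce the structure group, away from a
set of small measure, to a compact group $H\subset O(n)$. The Ricci hypothesis
forces the identity component of $H$ to be the holonomy group of a compact
symmetric space. For \emph{any} $H$-structure with such an $H$, the differential
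of an $H$-invariant form is pointwise orthogonal to the $H$-invariant forms.
Hence $d$ vanishes to first order on the small eigenforms, and their eigenvalues
are of second order in their energy.

Several ingredients are classical. Small eigenforms of degree one were used as
an almost parallel frame in \cite{ACGR}. Averaging a curvature tensor over a
group to produce a symmetric space is an idea of Simons \cite{Sim}. The vanishing
statement in Proposition \ref{propalg}(2) is closely related to Laquer's
classification of invariant connections on symmetric spaces \cite{Laq}; compare
also \cite{CS}. We give a direct proof.

Section \ref{sec2} contains the algebra. In Section \ref{sec3} we analyze the small
eigenforms of a sequence of manifolds. Theorems \ref{thmA}, \ref{thmB} and
\ref{thmC} and Corollary \ref{corP} are deduced in Section \ref{sec4}, and
Corollary \ref{corT} in Section \ref{sec5}.

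\section{Curvature operators and compact groups} \label{sec2}

Here we attach a symmetric space to an arbitrary closed subgroup of $O(n)$.
Subsection \ref{sub21} fixes notation and Subsection \ref{sub22} has the
construction.

\subsection{The Weitzenb\"ock term} \label{sub21}

Put $\Lambda=\Lambda^*\R^n$. We identify $\Lambda^2$ with $\mathfrak{so}(n)$ by
$(u\wedge v)w=\langle u,w\rangle v-\langle v,w\rangle u$. The elements
$e_j\wedge e_l$, $j<l$, are orthonormal. An \emph{algebraic curvature operator} is a
symmetric endomorphism $R$ of $\Lambda^2$ satisfying the first Bianchi identity.
The unit sphere corresponds to $R=\Id$.

Let $\{\xi_a\}$ be an orthonormal eigenbasis of $R$, with eigenvalues $r_a$. On an
orthogonal representation of $O(n)$, put $W_R=-\sum_a r_a\xi_a^2$. Then
\begin{equation} \label{Wform}
\langle W_Rv,v\rangle=\sum_a r_a|\xi_av|^2 .
\end{equation}
We use the following standard formulas \cite[Chapter 9]{Pet}. On $\R^n$, we have
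$W_R=\Ric_R$. On $\Lambda^2$, we have
\begin{equation} \label{W2}
W_R(u\wedge v)=\Ric_Ru\wedge v+u\wedge\Ric_Rv-2R(u\wedge v).
\end{equation}
On $\Lambda^p$, we have $W_{\Id}=p(n-p)$. On a Riemannian manifold,
$\triangle=\nabla^*\nabla+W_{\Rm}$.

\subsection{The symmetric space of a subgroup} \label{sub22}

For a subspace $S$, we write $\tr(R|S)$ for the trace of the quadratic form of $R$
restricted to $S$.

\begin{proposition} \label{propalg}
Let $H\subset O(n)$ be a closed subgroup, with Lie algebra $\hh$, and let
$\hh^\perp$ be its orthogonal complement in $\Lambda^2$. There is an $H$-invariant
subspace $\ff\subset\R^n$ with the following properties.
\begin{enumerate}
\item There is a $C<\infty$ such that every algebraic curvature operator $R\ge0$
satisfies $\tr(\Ric_R|\ff)\le C\tr(R|\hh^\perp)$.
\item If $\ff=0$ then every $H$-equivariant linear map $\R^n\to\hh^\perp$ vanishes.
\item If $\ff=0$ then there are $N$ and $\Gamma$, as in Theorem \ref{thmC}, with an
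isomorphism of graded algebras $\Lambda^H\cong\HH^*(N;\R)^\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the $H$-invariant convex cone of nonnegative algebraic
curvature operators with image in $\hh$. The image of a sum of nonnegative
operators is the sum of their images. So some element of $\mathcal K$ has an
image $\kk$ that contains the image of every other element. The subspace $\kk$ is
$H$-invariant. Averaging over $H$, we get an $H$-invariant $R_0\in\mathcal K$ with
image $\kk$.

In particular, $R_0$ is annihilated by the action of its own image. By Cartan's
construction \cite{Hel,Sim}, it is the curvature operator of a simply connected
symmetric space with holonomy algebra $\kk$. As $R_0\ge0$, this space is the
product of a Euclidean space and a symmetric space $N$ of compact type. Let
$\R^n=\ff\oplus\pp$ be the corresponding splitting, with $\pp=T_oN$. It is
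$H$-invariant, since $\ff$ is the kernel of $\Ric_{R_0}$.

An element of $H$ restricts to a linear isometry of $\pp$ that preserves the
curvature tensor. It is therefore the differential of an isometry of $N$ fixing
$o$. For a symmetric space of compact type, the isotropy algebra equals the
holonomy algebra. Hence $\kk\subset\hh\subset\Lambda^2\ff\oplus\kk$, and so
$\hh=\mathfrak l\oplus\kk$ for some $\mathfrak l\subset\Lambda^2\ff$. Thus
\begin{equation} \label{hperp}
\hh^\perp=(\Lambda^2\ff\cap\mathfrak l^\perp)\oplus(\ff\wedge\pp)\oplus
(\Lambda^2\pp\cap\kk^\perp).
\end{equation}

To prove (1), note that
\[
\tr(\Ric_R|\ff)=2\tr(R|\Lambda^2\ff)+\tr(R|\ff\wedge\pp).
\]
By (\ref{hperp}), the last term is at most $\tr(R|\hh^\perp)$. The compression $R'$
of $R$ to $\Lambda^2\ff$ is a nonnegative algebraic curvature operator on $\ff$.
Suppose that such an operator has zero trace on
$\Lambda^2\ff\cap\mathfrak l^\perp$. Then its image lies in $\mathfrak l$, so its
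extension by zero belongs to $\mathcal K$. Its image is then contained in
$\kk\cap\Lambda^2\ff=0$. By compactness of the set of such operators with trace
one, there is a $C$ with
$\tr(R')\le C\tr(R'|\Lambda^2\ff\cap\mathfrak l^\perp)\le C\tr(R|\hh^\perp)$.
This proves (1).

Now suppose that $\ff=0$, so that $\hh=\kk$. Each irreducible factor of $N$ is
Einstein with positive constant. Multiplying the corresponding blocks of $R_0$ by
positive numbers, we get an algebraic curvature operator $R_1$ with image $\kk$
and $\Ric_{R_1}=\Id$. The operator $W_{R_1}$ is built from the action of $\kk$, so
it commutes with $H$-equivariant linear maps. It equals $1$ on $\R^n$. By
(\ref{W2}), it equals $2$ on $\hh^\perp=\ker(R_1)$. This proves (2).

Finally, the identity component $H^0$ is the isotropy group of $o$ in the identity
component of the isometry group of $N$. By Cartan's theorem on invariant forms,
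$\Lambda^{H^0}\cong\HH^*(N;\R)$, equivariantly under $H$. A compact Lie group has
a finite subgroup that meets every component \cite{BS}. Taking
$\Gamma\subset H$ to be such a subgroup proves (3).
\end{proof}

\section{Small eigenforms} \label{sec3}

This section contains the main argument. Subsection \ref{sub31} collects some
a priori estimates. In Subsection \ref{sub32} we identify the small eigenforms
with an algebra $\Lambda^H$. In Subsection \ref{sub33} we estimate the
differential on them.

From now on, integrals, volumes and $L^q$-norms refer to the Riemannian measure
normalized to have total mass one. We write $\|\cdot\|$ for the $L^2$-norm.

\subsection{Energy and heat estimates} \label{sub31}

Suppose that $\diam(M)\le1$ and $\Rm\ge-\epsilon$, where $0\le\epsilon\le1$. An
orthogonal representation $V$ of $O(n)$ defines a vector bundle on $M$. For a
section $\sigma$, put
\[
e(\sigma)=|\nabla\sigma|^2+\langle W_{\Rm+\epsilon}\,\sigma,\sigma\rangle\ge0 .
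\]
For a differential form $\alpha$, the Weitzenb\"ock formula gives
\begin{equation} \label{energy}
\int\langle\triangle\alpha,\alpha\rangle\le\int e(\alpha)\le
\int\langle\triangle\alpha,\alpha\rangle+n^2\epsilon\|\alpha\|^2 .
\end{equation}
Let $F$ be a smooth $O(n)$-equivariant map from an invariant open subset of $V$ to
another representation. Then $\nabla(F(\sigma))=dF(\nabla\sigma)$, and
$\xi F(v)=dF_v(\xi v)$ for $\xi\in\mathfrak{so}(n)$. Since $\Rm+\epsilon\ge0$,
equation (\ref{Wform}) gives the pointwise chain rule
\begin{equation} \label{chain}
e(F(\sigma))\le|dF_\sigma|^2\,e(\sigma).
\end{equation}

\begin{lemma} \label{lemheat}
There is a $C=C(n)$ such that
\begin{enumerate}
\item $\lambda_{1,0}\ge C^{-1}$.
\item At most $C(1+\lambda)^{n/2}$ eigenvalues of $\triangle$ lie in $[0,\lambda]$.
\item $\|e^{-\triangle}\alpha\|_\infty\le C\|\alpha\|$. If $\alpha$ is a sum of
eigenforms with eigenvalues at most one then $\|\alpha\|_\infty\le C\|\alpha\|$.
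\item For $0<t\le2$, we have
$\|de^{-t\triangle}\alpha\|_\infty+\|d^*e^{-t\triangle}\alpha\|_\infty
\le Ct^{-1/2}\|\alpha\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Ric\ge-(n-1)$, so (1) is the estimate of Li and Yau \cite{LY1}. By
\cite{LY2} and Bishop--Gromov, the heat kernel on functions is at most
$Ct^{-n/2}$ for $t\le2$. As $W_{\Rm}\ge-n^2$ on forms, the heat kernel on forms is
dominated by $e^{n^2t}$ times the one on functions \cite{Ber}. Taking the trace at
time $(1+\lambda)^{-1}$ gives (2). The kernel bound at time one gives (3).

For (4), put $\alpha_t=e^{-t\triangle}\alpha$ and
$u=|\alpha_t|^2+\frac tn\left(|d\alpha_t|^2+|d^*\alpha_t|^2\right)$. Each of the
forms $\omega=\alpha_t,\ d\alpha_t,\ d^*\alpha_t$ solves the heat equation, and so
satisfies
$(\partial_t+\triangle)|\omega|^2\le-2|\nabla\omega|^2+2n^2|\omega|^2$.
Both $|d\alpha_t|^2$ and $|d^*\alpha_t|^2$ are at most $n|\nabla\alpha_t|^2$. Hence
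$(\partial_t+\triangle)u\le2n^2u$, and the maximum principle applies.
\end{proof}

\subsection{The limit algebra} \label{sub32}

For the rest of the section, $\{M_i\}_{i=1}^\infty$ is a sequence of $n$-manifolds
with
\begin{equation} \label{seq}
\diam(M_i)\le1,\qquad \Rm_{M_i}\ge-\epsilon_i,\qquad s_i>0,\qquad
\epsilon_i/s_i\to0 .
\end{equation}
Here $\epsilon_i\ge0$, and $s_i$ is defined by (\ref{defs}) with $D=1$. We pass to
subsequences freely, and statements are meant for large $i$. The constants $C$
may depend on the sequence, but not on $i$.

In each degree, list all of the eigenvalues in increasing order, including zero.
We can assume that for each $j$, the ratio of the $j^{th}$ eigenvalue to $s_i$
converges in $[0,\infty]$. By Lemma \ref{lemheat}(2), only finitely many of the
limits are less than one. Let $E_i\subset\Omega^*(M_i)$ be spanned by the
eigenforms for which the limit is zero, and let $\mu_i$ be the largest eigenvalue
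of $\triangle$ on $E_i$. Then $\mu_i/s_i\to0$, and there is a $\gamma>0$ such that
\begin{equation} \label{above}
\triangle\ge\gamma s_i\quad\text{on }E_i^\perp .
\end{equation}
Thus $E_i$ is a sum of full eigenspaces. The orthogonal projection $P_i$ onto
$E_i$ commutes with $d$ and $d^*$. Put
\[
\delta_i=\mu_i+\epsilon_i,\qquad\text{so that}\qquad \delta_i/s_i\to0 .
\]

Choose an orthonormal basis $\alpha_{i,1},\dots,\alpha_{i,m}$ of $E_i$, with
degrees $p_1,\dots,p_m$ that are independent of $i$. We view it as one section
$\tau_i$ of the bundle associated to $V=\bigoplus_j\Lambda^{p_j}$. By Lemma
\ref{lemheat}(3) and (\ref{energy}),
\begin{equation} \label{tau}
\|\tau_i\|_\infty\le C,\qquad \int e(\tau_i)\le C\delta_i .
\end{equation}

\begin{lemma} \label{lemorbit}
There is a $\tau_0\in V$ such that for every $O(n)$-invariant neighborhood $U$ of
the orbit $\mathcal O=O(n)\tau_0$, we have $\vol\{\tau_i\notin U\}\le C_U\delta_i$.
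The components $a_1,\dots,a_m$ of $\tau_0$ are orthonormal in $\Lambda$.
\end{lemma}

\begin{proof}
Let $q:V\to\R^l$ be given by generators of the ring of invariant polynomials. It
separates the orbits. By (\ref{tau}) and Lemma \ref{lemheat}(1), the function
$q(\tau_i)$ and its mean $q_i$ satisfy $\|q(\tau_i)-q_i\|^2\le C\delta_i$. We can
assume that $q_i$ converges. The values of the $\tau_i$ lie in a fixed closed ball
of $V$, so the limit is $q(\tau_0)$ for some $\tau_0$ in that ball. On the part of
the ball outside $U$, the function $|q-q(\tau_0)|$ has a positive lower bound.
Chebyshev's inequality gives the volume estimate. Finally,
$\langle a_j,a_l\rangle=\lim_i\int\langle\alpha_{i,j},\alpha_{i,l}\rangle$.
\end{proof}

Let $H\subset O(n)$ be the stabilizer of $\tau_0$. Fix a small invariant tubular
neighborhood $U$ of $\mathcal O$, on whose closure the nearest point projection
$\pi$ to $\mathcal O$ is smooth. Fix an invariant function $\phi\in C^\infty_c(U)$
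that equals one on an invariant open neighborhood $U'$ of $\mathcal O$. Put
\[
G_i=\{\tau_i\in U\},\qquad G_i'=\{\tau_i\in U'\},\qquad \phi_i=\phi(\tau_i).
\]
Then
\begin{equation} \label{bad}
\vol(M_i-G_i')\le C\delta_i .
\end{equation}

On $G_i$ we have the section $\sigma_i=\pi(\tau_i)$, and
$e(\sigma_i)\le Ce(\tau_i)$ by (\ref{chain}). Call an orthonormal frame
\emph{adapted} if the components of $\sigma_i$ in that frame are $\tau_0$. The
adapted frames form a principal $H$-bundle over $G_i$. So each $b\in\Lambda^H$
defines a form $\widetilde b_i$ on $G_i$, whose components in an adapted frame are
$b$. Put
\[
b_i=\phi_i\,\widetilde b_i\in\Omega^*(M_i),\qquad J_ib=P_ib_i\in E_i .
\]

\begin{lemma} \label{lemJ}
The map $J_i:\Lambda^H\to E_i$ is a degree-preserving linear isomorphism. For
$b,c\in\Lambda^H$, we have $\|J_ib\|\to|b|$ and
$\|J_ib\wedge J_ic-J_i(b\wedge c)\|\to0$. Furthermore,
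\begin{equation} \label{bi}
\|db_i\|^2\le C\delta_i|b|^2,\qquad
\|(1-P_i)b_i\|^2\le C\frac{\delta_i}{s_i}|b|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $b_i=F_b(\tau_i)$, where $F_b(v)=\phi(v)\,gb$ if $\pi(v)=g\tau_0$. This is a
smooth compactly supported equivariant map $V\to\Lambda$, which depends linearly
on $b$. By (\ref{chain}) and (\ref{tau}), $\int e(b_i)\le C\delta_i|b|^2$. Now
(\ref{bi}) follows from (\ref{energy}) and (\ref{above}).

The forms $b_i$ are uniformly bounded, and $|b_i|=|b|$ on $G_i'$. With (\ref{bad})
and (\ref{bi}), this gives $\|J_ib\|\to|b|$, uniformly on the unit sphere of
$\Lambda^H$. Hence $J_i$ is injective. As $\Lambda^H$ contains the $m$ independent
elements $a_j$ and $\dim(E_i)=m$, it is an isomorphism.

On $G_i'$ we have $b_i\wedge c_i=(b\wedge c)_i$. The forms $J_ib$ are uniformly
bounded by Lemma \ref{lemheat}(3), and $\|J_ib-b_i\|\to0$. The statement about
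products follows.
\end{proof}

\subsection{The differential} \label{sub33}

Let $\ff$ be the subspace attached to $H$ by Proposition \ref{propalg}. The next
lemma is the only place where the definition of $s_i$ is used.

\begin{lemma} \label{lemflat}
We have $\ff=0$.
\end{lemma}

\begin{proof}
Work in an adapted frame at a point of $G_i$, and put $R=\Rm+\epsilon_i\ge0$. Let
$\xi^\perp$ denote the component of $\xi\in\Lambda^2$ in $\hh^\perp$. The kernel of
$\xi\mapsto\xi\tau_0$ is $\hh$, so $|\xi^\perp|\le C|\xi\tau_0|$. Then by
(\ref{Wform}),
\[
\tr(R|\hh^\perp)=\sum_ar_a|\xi_a^\perp|^2\le
C\langle W_R\tau_0,\tau_0\rangle\le Ce(\sigma_i)\le Ce(\tau_i).
\]
Suppose that $\ff\neq0$. The smallest eigenvalue of $\Ric_R$ is nonnegative and at
least $\rho$. Hence Proposition \ref{propalg}(1) gives
$\rho_+\le\tr(\Ric_R|\ff)\le Ce(\tau_i)$ on $G_i$. By (\ref{tau}) and (\ref{bad}),
\[
s_i\le\vol(M_i-G_i)+C\int e(\tau_i)\le C\delta_i .
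\]
This contradicts $\delta_i/s_i\to0$.
\end{proof}

\begin{lemma} \label{lemorth}
For $b,c\in\Lambda^H$, we have $\langle d\widetilde b_i,\widetilde c_i\rangle=0$ at
every point of $G_i$.
\end{lemma}

\begin{proof}
Fix an adapted frame $\{e_j\}$ at the point. As $\sigma_i$ takes its values in the
orbit $\mathcal O$, each $\nabla_X\sigma_i$ is tangent to $\mathcal O$ at $\tau_0$.
So there is a unique $T\in\Hom(\R^n,\hh^\perp)$ with
$\nabla_X\sigma_i=T(X)\tau_0$; it is the intrinsic torsion of the $H$-structure.
Differentiating the equivariant map $g\tau_0\mapsto gb$ gives
$\nabla_X\widetilde b_i=T(X)b$. Therefore
\[
\langle d\widetilde b_i,\widetilde c_i\rangle
=\sum_{j=1}^n\langle e_j\wedge T(e_j)b,\,c\rangle .
\]
Since $b$ and $c$ are fixed by $H$, the right-hand side is an $H$-invariant linear
function of $T\in\Hom(\R^n,\hh^\perp)$. It is thus the inner product of $T$ with an
$H$-equivariant map $\R^n\to\hh^\perp$. That map is zero, by Lemma \ref{lemflat}
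and Proposition \ref{propalg}(2).
\end{proof}

\begin{proposition} \label{propmu}
We have $\mu_i\le C\epsilon_i^2/s_i$.
\end{proposition}

\begin{proof}
Let $b,c\in\Lambda^H$ be unit vectors. By Lemma \ref{lemorth},
\[
\langle db_i,c_i\rangle=\phi_i\,\langle d\phi_i\wedge\widetilde b_i,\widetilde c_i\rangle
\]
on $G_i$, and the left-hand side vanishes off $G_i$. Now $d\phi_i$ vanishes on
$G_i'$, and $|d\phi_i|\le C|\nabla\tau_i|$. So by (\ref{tau}) and (\ref{bad}),
\[
\left|\int\langle db_i,c_i\rangle\right|\le
C\|\nabla\tau_i\|\,\vol(M_i-G_i')^{1/2}\le C\delta_i .
\]
Because $P_i$ is an orthogonal projection that commutes with $d$,
\[
\int\langle dJ_ib,J_ic\rangle=\int\langle db_i,c_i\rangle
-\int\langle db_i,(1-P_i)c_i\rangle .
\]
By (\ref{bi}), the last integral is at most $C\delta_is_i^{-1/2}$ in absolute
value. Recall that $s_i\le1$, and that $J_i$ is an isomorphism whose inverse is
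uniformly bounded. It follows that the operator $d:E_i\to E_i$ has norm at most
$C\delta_is_i^{-1/2}$.

By the Hodge decomposition, the square of this norm is $\mu_i$. Hence
\[
\mu_i\le C\frac{(\mu_i+\epsilon_i)^2}{s_i}\le
2C\frac{\mu_i}{s_i}\,\mu_i+2C\frac{\epsilon_i^2}{s_i}.
\]
As $\mu_i/s_i\to0$, the first term on the right can be absorbed into the left-hand
side.
\end{proof}

\section{Eigenvalue estimates} \label{sec4}

We now turn the statements about sequences into uniform estimates. We always
rescale so that $D=1$.

\subsection{The gap} \label{sub41}

\begin{proof}[Proof of Theorem \ref{thmB}]
If no constant $C_n$ works then for each $i$ there is a manifold $M_i$ with an
eigenvalue $\lambda_i$ satisfying
\[
i\,\frac{\epsilon_i^2}{s_i}<\lambda_i<\frac{s_i}{i}.
\]
In particular $\epsilon_i<s_i/i$, so (\ref{seq}) holds. Pass to a subsequence as in
Section \ref{sec3}. For large $i$ we have $\lambda_i<\gamma s_i$, so $\lambda_i$ is
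an eigenvalue of $\triangle$ on $E_i$. Proposition \ref{propmu} then gives
$\lambda_i\le\mu_i\le C\epsilon_i^2/s_i$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Otherwise there is a sequence of counterexamples satisfying (\ref{seq}). By
Theorem \ref{thmB}, any eigenvalue less than $s_i/C_n$ is at most
$C_n\epsilon_i^2/s_i$, which is less than $\gamma s_i$ for large $i$. Also,
$\mu_i<s_i/C_n$ for large $i$. Hence $E_i$ is exactly the sum of the eigenspaces
with eigenvalue in $[0,s_i/C_n)$. By Lemma \ref{lemJ}, Lemma \ref{lemflat} and
Proposition \ref{propalg}(3), it is isomorphic as a graded vector space to
$\HH^*(N;\R)^\Gamma=\HH^*(N/\Gamma;\R)$. This is a contradiction. The last sentence
of the theorem holds because the cohomology of $(E_i,d)$ is $\HH^*(M_i;\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Rescale so that $K=\pi^2(n-1)$. By Myers' theorem we can take $D=1$, and then
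$s=1$. Theorem \ref{thmB} with $\epsilon=0$ gives $\lambda_{k,p}\ge C_n^{-1}$. By
Lemma \ref{lemheat}(2),
\[
k\le C(1+\lambda_{k,p})^{n/2}\le C(1+C_n)^{n/2}\lambda_{k,p}^{n/2}. \qedhere
\]
\end{proof}

\subsection{Primitives} \label{sub42}

\begin{lemma} \label{lemh}
Suppose that $\diam(M)\le1$ and $\Rm\ge-1$. Given $\gamma\in(0,1]$, let $P$ be the
spectral projection of $\triangle$ for the interval $[0,\gamma)$. Then
$h=d^*\triangle^{-1}(1-P)$ is bounded on $L^q$ for all $q\in[1,\infty]$, by a
constant that depends only on $n$ and $\gamma$.
\end{lemma}

\begin{proof}
Write $h=\int_0^\infty d^*e^{-t\triangle}(1-P)\,dt$. By Lemma \ref{lemheat}(3), $P$
is bounded on $L^\infty$. For $t\le2$, Lemma \ref{lemheat}(4) bounds the
$L^\infty$-operator norm of the integrand by $Ct^{-1/2}$. For $t\ge2$, parts (3) and
(4) of that lemma give
\[
\|d^*e^{-t\triangle}(1-P)\alpha\|_\infty\le C\|e^{-(t-2)\triangle}(1-P)\alpha\|
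\le Ce^{-\gamma(t-2)}\|\alpha\|_\infty .
\]
So $h$ is bounded on $L^\infty$. The same argument applies to its adjoint
$d\triangle^{-1}(1-P)$, so $h$ is bounded on $L^1$. The lemma follows by
interpolation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
Rescale as in the proof of Theorem \ref{thmA}, and take
$\gamma=\min(1,C_n^{-1})$. Then $P$ is the projection onto the harmonic forms, and
$\alpha=h\beta$ is the desired primitive.
\end{proof}

\section{Betti numbers and homotopy groups} \label{sec5}

It remains to prove Corollary \ref{corT}. Under its hypotheses we can take
$D=\pi\sqrt{n-1}$, and then $s=1$.

\subsection{The total Betti number} \label{sub51}

By Theorem \ref{thmC}, part (1) reduces to the inequality
$\dim\HH^*(N;\R)\le2^{n/2}$ for a simply connected compact symmetric space $N^n$.
We recall the reason for it. By Cartan's theorem \cite{GHV},
\begin{equation} \label{cartan}
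\HH^*(N;\R)\cong\R[x_1,\dots,x_r]/(f_1,\dots,f_r)\otimes\Lambda(y_1,\dots,y_l).
\end{equation}
Here the $x_j$ have even degrees $2u_j$, the $f_j$ form a regular sequence of
degrees $2v_j$, and the $y_j$ have odd degrees at least three. Order the $u_j$ and
the $v_j$ increasingly. Then $v_j\ge u_j$, since otherwise $f_1,\dots,f_j$ would
involve only $j-1$ variables. We have $n\ge3l+2\sum_j(v_j-u_j)$ and
$v_j/u_j\le1+v_j-u_j\le2^{v_j-u_j}$. Hence
\[
\dim\HH^*(N;\R)=2^l\prod_j\frac{v_j}{u_j}\le2^{n/2}.
\]

\subsection{Semicontinuity of homotopy groups} \label{sub52}

Call a graded algebra $A$ \emph{elliptic} if the Sullivan minimal model of $(A,0)$
is finitely generated. Algebras of the form (\ref{cartan}) are elliptic. So are
finite-dimensional algebras with one generator, and tensor products of elliptic
algebras.

\begin{proposition} \label{propell}
Suppose that the manifolds $M_i$ of Section \ref{sec3} are simply connected, with
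$s_i=1$. If $A=\Lambda^H$ is elliptic then $M_i$ is rationally elliptic for large
$i$.
\end{proposition}

\begin{proof}
Put $h_i=d^*\triangle^{-1}(1-P_i)$, so that $dh_i+h_id=1-P_i$. By (\ref{above}) and
Lemma \ref{lemh}, the operators $h_i$ are uniformly bounded on $L^2$ and on
$L^\infty$. The homotopy transfer theorem \cite{CG} gives a $C_\infty$-structure
$\{m_j\}_{j\ge1}$ on $E_i$ that is quasi-isomorphic to $\Omega^*(M_i)$. Here $m_1=d$.
For $j\ge2$, the operation $m_j$ is a signed sum over planar binary trees with $j$
leaves. One places the wedge product at each vertex, $h_i$ on each internal edge
and $P_i$ at the root.

Use $J_i$ to view the $m_j$ as operations on the fixed vector space $A$. By
Proposition \ref{propmu}, $m_1\to0$. By Lemma \ref{lemJ}, $m_2$ converges to the
product of $A$.

We claim that $m_j\to0$ for $j\ge3$. A tree with at least three leaves has an
internal edge that carries a form $h_i(J_ib\wedge J_ic)$. This form tends to zero
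in $L^2$, by Lemma \ref{lemJ} and the fact that $h_i$ vanishes on $E_i$. The forms
carried by all of the edges are uniformly bounded in $L^\infty$. So on the way to
the root, our form is only multiplied by bounded forms and acted upon by the
$L^2$-bounded operators $h_i$ and $P_i$. The claim follows.

We have $A^0=\R$ and $A^1=0$. The $m_j$ define a differential on the cofree Lie
coalgebra generated by $A^{\ge2}$, with degrees lowered by one. This is the
Harrison complex, whose cohomology in degree $q-1$ is
$\Hom(\pi_q(M_i),\R)$ \cite{Kad}. It is finite-dimensional in each degree, and its
differential converges to that of the Harrison complex of $(A,0)$. As $A$ is
elliptic, the limit complex is exact in all large degrees. Exactness in a given
degree is an open condition on such complexes. Hence there is a $q_0\ge1$ such that
for large $i$, we have $\pi_q(M_i)\otimes\R=0$ whenever $q_0<q<q_0+n$.

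A simply connected closed $n$-manifold that is not rationally elliptic has a
nonzero rational homotopy group in every such range of degrees
\cite[\S33]{FHT}. So $M_i$ is rationally elliptic.
\end{proof}

\subsection{Rational ellipticity} \label{sub53}

Suppose that part (2) of Corollary \ref{corT} fails. Then there is a sequence of
simply connected counterexamples that, after rescaling, satisfies (\ref{seq}) with
$s_i=1$. By Proposition \ref{propell}, we get a contradiction if we show that
$A=\HH^*(N;\R)^\Gamma$ is elliptic.

If the $M_i$ have total Betti number $2^{n/2}$ then
$\dim(A)\ge2^{n/2}\ge\dim\HH^*(N;\R)$. Thus $A=\HH^*(N;\R)$, which is elliptic.

Suppose instead that $n\le7$. As $M_i$ is orientable, $A^n\ne0$. So $\Gamma$
preserves the orientation of $N$, and $A$ satisfies Poincar\'e duality. The
irreducible factors of $N$ are among the spheres, $\C P^2$, $\C P^3$,
$SU(3)/SO(3)$ and $SO(5)/(SO(2)\times SO(3))$ \cite{Hel}. The last two have the
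real cohomology of $S^5$ and of $\C P^3$, respectively. There are five cases.

\begin{enumerate}
\item $N$ is irreducible. Its cohomology has one generator, on which $\Gamma$ acts by
signs. So $A$ has one generator.

\item $N$ has the cohomology of a product of two spheres. Either
$A=\HH^*(N;\R)$, or $\dim(A)\le3$ and $A$ has one generator by duality.

\item $N=\C P^2\times S^j$. Isometries of $\C P^2$ preserve orientation, so $\Gamma$
fixes the class of $S^j$. Then $A$ is the cohomology of $\C P^2\times S^j$ or
$S^4\times S^j$.

\item $N=S^2\times S^2\times S^3$. If $\Gamma$ fixes the class of $S^3$ then $A$ is the
tensor product of $\HH^*(S^3;\R)$ with an algebra from case (2). Otherwise
$A^3=0$, so $A^4=0$ by duality, and then $\dim(A^2)\le1$. Thus $A$ is the cohomology
of $S^7$ or $S^2\times S^5$.

\item $N=S^2\times S^2\times S^2$. The group $\Gamma$ acts on the three classes of
degree two by signed permutations, with an even number of minus signs. If
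$\dim(A^2)\le1$ then by duality, $A$ is the cohomology of $S^6$, $\C P^3$ or
$S^2\times S^4$. If $\dim(A^2)=2$ then $\Gamma$ acts through a single reflection,
which must be a signed transposition. In that case $A$ is the cohomology of
$\C P^2\times S^2$. If $\dim(A^2)=3$ then $A=\HH^*(N;\R)$.
\end{enumerate}

In each case $A$ is elliptic. This completes the proof of Corollary \ref{corT}.

\end{document}
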